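\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{assumption}[lemma]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\Or}{\mathcal O}
\newcommand{\vv}{\mathtt v}
\newcommand{\pp}{\mathtt p}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diverg}{div}

\begin{document}

\title[Correctors for nonlinear Bloch waves]{The Sharp Number of
Correctors for Weakly Nonlinear Bloch Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the semi-classical, weakly nonlinear Schr\"odinger equation in $\R^d$
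with a periodic potential, Carles, Markowich and Sparber justified the
two-scale WKB approximation for data containing $K\ge d$ correctors. We
find the optimal conditions. They are $K\ge d/2-1$ for an approximation in
the semi-classical Sobolev spaces, and $K\ge d/2$ for a uniform error of
order $\e$. The obstruction is a focus hidden in another Bloch band. For the
attractive Gross--Pitaevskii equation in $\R^3$ with a one-dimensional
lattice, it can make an uncorrected Bloch wave blow up before the caustic.
\end{abstract}
\maketitle

\section{Introduction and main results}

We consider, in the limit $\e\to0$, the initial value problem
\begin{equation}\label{nls}
\left\{
\begin{aligned}
i\e\partial_t\psi^\e&=H^\e\psi^\e+\e\lambda(t)F(\psi^\e),\\
\psi^\e\big|_{t=0}&=\psi^\e_I,
\end{aligned}\right.
\qquad H^\e=-\frac{\e^2}2\Delta+V\Big(\frac x\e\Big)+U(x),
\end{equation}
where $x\in\R^d$, $F(z)=|z|^{2\sigma}z$ and $\sigma\ge1$ is an integer. The
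functions $V$, $U$ and $\lambda$ are smooth and real. The potential $V$ is
periodic with respect to a lattice $\Gamma$, and $\partial^\alpha U$ is
bounded for $|\alpha|\ge2$. When $d=3$ and $\sigma=1$, \eqref{nls} describes
a Bose--Einstein condensate in an optical lattice, with a tunable scattering
length. The scaling is derived in \cite{CMS}.

The two-scale WKB method associates to a Bloch band $E_n$, an amplitude $a_I$
and a phase $\phi_I$ a sequence of approximate solutions
\begin{equation}\label{vN}
\vv^\e_N(t,x)=e^{i\phi(t,x)/\e}\sum_{j=0}^N\e^ju_j\Big(t,x,\frac x\e\Big),
\qquad u_0=a_0(t,x)\chi_n(y,\nabla\phi(t,x)).
\end{equation}
They are defined until the time $\tau$ of the first caustic (see
Section~\ref{sec:wkb}). Errors are measured with the norms
\[
\|f\|_{X^m_\e}=\sum_{|\alpha|+|\beta|\le m}\|x^\alpha(\e\partial)^\beta f\|_{L^2}.
\]
We call the initial datum \emph{$K$-prepared} if it contains the first $K$
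correctors, that is,
\begin{equation}\label{prep}
\|\psi_I^\e-\vv_K^\e(0)\|_{X^m_\e}=\Or(\e^{K+1})\quad\text{for every }m.
\end{equation}
This is \cite[Assumption~3.5]{CMS}. The plain Bloch wave
$a_I\chi_n(x/\e,\nabla\phi_I)e^{i\phi_I/\e}$ is $0$-prepared.

Carles, Markowich and Sparber \cite[Theorem~1.1]{CMS} proved that if
$K\ge d$, then before the caustic $\psi^\e-\vv^\e_0$ is $\Or(\e)$ in $L^2$,
and $\Or(\e^{1-\eta})$ in $L^\infty$ for all $\eta>0$. They asked how much of
this preparation is needed \cite[Remark~1.3]{CMS}. The linear $L^2$ theory
needs none \cite{BLP,PST}, but the nonlinear theory has kept hypotheses of
this kind. For $U=0$ and plane phases, Giannoulis, Mielke and Sparber
\cite{GMS} use expansions of order $N>d/2$. For coherent states, Carles and
Sparber \cite{CS} assume prepared data and suggest that this is an artifact
of the proof. A smallness condition growing like $d/2$ also appears for
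hyperbolic systems \cite{LT}. We know of no earlier result for \eqref{nls}
which admits an initial error of size $\e^{d/2}$, or which shows that some
preparation is necessary.

Our first statement lowers the number of correctors. Its precise hypotheses
are collected in Assumption~\ref{ass} below.

\begin{theorem}\label{th:suff}
Let Assumption~\ref{ass} hold, let $0<\tau_0<\tau$, and let $\psi^\e_I$ be
$K$-prepared with
\[
K\ge d/2-1.
\]
For small $\e$ the solution of \eqref{nls} exists on $[0,\tau_0]$, and for
every $m$,
\begin{align}
\sup_{0\le t\le\tau_0}\|\psi^\e-\vv^\e_K\|_{X^m_\e}&=\Or(\e^{K+1}),\qquad
\sup_{0\le t\le\tau_0}\|\psi^\e-\vv^\e_0\|_{X^m_\e}=\Or(\e),\label{estX}\\
\sup_{0\le t\le\tau_0}\|\psi^\e-\vv^\e_0\|_{L^\infty}&=\Or(\e+\e^{K+1-d/2}).
\label{estinf}
\end{align}
Moreover, $\psi^\e-\vv_0^\e\to0$ in $L^p(0,\tau_0;L^\infty)$ for every
$p<\infty$, even when $K=d/2-1$.
\end{theorem}

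Thus \cite[Theorem~1.1]{CMS} holds for $K\ge d/2$, and with $\eta=0$. The
next two statements show that neither threshold can be lowered, in any
dimension.

\begin{theorem}\label{th:inf}
Let $d\ge1$ and $0\le K<d/2$. There are $V,U,a_I,\phi_I$ satisfying
Assumption~\ref{ass}, with an isolated band and $\tau>1$, such that for
$\lambda\equiv0$, $\psi_I^\e=\vv^\e_K(0)$ and small $\e$,
\[
\|\psi^\e(1)-\vv^\e_0(1)\|_{L^\infty}\ge c\,\e^{K+1-d/2},\qquad c>0.
\]
\end{theorem}

\begin{theorem}\label{th:blow}
Let $d\ge3$, $\sigma\ge1$, and let $K$ be the largest integer smaller than
$d/2-1$.
\begin{itemize}
\item[(i)] There are $V,U,\lambda,a_I,\phi_I$ satisfying
Assumption~\ref{ass}, with an isolated band and $\tau>1$, and a $K$-prepared
datum
$\psi^\e_I=e^{i\phi_I/\e}\sum_{j\le M}\e^j\varphi_j(x,x/\e)$, with the
following property. For small $\e$ there is a time $t^\e\in\,]0,1[$ in the
lifespan of $\psi^\e$ such that
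\[
\|\psi^\e(t^\e)\|_{X^m_\e}\to\infty\quad\text{as }\e\to0,
\qquad\text{for all }m\ge\sigma d^2.
\]
The profiles $\varphi_j$ are smooth, periodic in $y$ and compactly supported
in $x$.
\item[(ii)] The same holds with $\psi^\e_I=\vv^\e_K(0)$, for a potential
$V=V(y_1)$ and a locally isolated band. If in addition $\sigma=1$, then for
all small $\e$ this solution blows up at a time $T^\e\in[1-C\e,1]$.
\end{itemize}
\end{theorem}

\begin{remark}
For $d=1,2$, \eqref{estX} requires no preparation. For $d=3$ it requires
exactly one corrector, and the uniform error $\Or(\e)$ requires exactly two.
For $d=3,4$, the datum in Theorem~\ref{th:blow}(ii) is the plain Bloch wave.
\end{remark}

\begin{remark}
The proof of Theorem~\ref{th:suff} has two ingredients. We first measure
regularity with powers of a Hamiltonian. This classical device, used for
$U=0$ in \cite{GMS}, covers $K>d/2-1$. In the endpoint case the error is not
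small in $L^\infty$. We handle it with a dispersive gain, valid for every
periodic potential and through all band crossings.
\end{remark}

The counterexamples rest on the following mechanism. If the corrector
$u_{K+1}$ is omitted, waves of size $\e^{K+1}$ are launched in the other
bands. They follow their own rays, and one of them may reach a focal point
although the main wave has no caustic. Its amplitude there is $\e^{K+1-d/2}$.
This is a relative of the hidden focusing of Joly, M\'etivier and Rauch
\cite{JMR}, where the extra phases come from nonlinear interactions. Near the
focus we rescale the equation into a scattering problem, as in \cite{Ca}. We
then adapt the virial and pseudo-conformal identities \cite{Gl,GV} to the
presence of the main wave. The use of symmetry to control the virial error
goes back to \cite{OT,Ma}. For the alternative between blow-up and norm
growth in the absence of symmetry, compare \cite{DWZ}.

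Section~\ref{sec:wkb} recalls the formal expansion, and
Section~\ref{sec:stab} proves Theorem~\ref{th:suff}. In
Section~\ref{sec:focus} we construct the hidden focus and prove
Theorem~\ref{th:inf}. Theorem~\ref{th:blow} is proved in
Section~\ref{sec:instab}. Section~\ref{sec:disc} lists some consequences and
the questions left open. One computation is postponed to
Appendix~\ref{app}.

\section{Asymptotic expansion: prepared data}\label{sec:wkb}

Let $\T^d=\R^d/\Gamma$, with the scalar product $\langle\cdot,\cdot\rangle_\T$
of its normalized measure. Put $D=-i\nabla$. The eigenvalues of
$H(k)=\frac12(D_y+k)^2+V(y)$ on $\T^d$ are the band functions $E_j(k)$, and
$\chi_j(y,k)$ are normalized eigenfunctions. The phase in \eqref{vN} solves
\[
\partial_t\phi+E_n(\nabla\phi)+U=0,\qquad\phi|_{t=0}=\phi_I.
\]
Its rays $X_t(x)$ are given by $\dot X=\nabla E_n(k)$ and
$\dot k=-\nabla U(X)$, starting from $(x,\nabla\phi_I(x))$. A caustic occurs
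when $\det\nabla X_t$ vanishes.

\begin{assumption}\label{ass}
The functions $V,U,\lambda$ are as in the introduction,
$a_I\in\mathcal S(\R^d)$, $\phi_I\in C^\infty(\R^d;\R)$, and there is no
caustic before time $\tau>0$. Moreover, one of the following holds.
\begin{itemize}
\item The band is \emph{isolated}: $E_n(k)$ is simple for all $k$.
\item The band is \emph{locally isolated}: $a_I$ has compact support, and
$E_n(k)$ is simple near the closure of the range of $\nabla\phi$.
\end{itemize}
\end{assumption}

The first case is the setting of \cite{CMS}. As in that paper, when $a_I$ is
not compactly supported it is understood that the phase and the flow are
temperate at infinity, so that the profiles below decay rapidly. We quote the
following result.

\begin{proposition}[{\cite[Section~3 and Proposition~3.8]{CMS}}]\label{prop:wkb}
There are profiles $u_j$, smooth on $[0,\tau[\,\times\R^d\times\T^d$ and of
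Schwartz class in $x$, such that for every $N$,
\[
i\e\partial_t\vv^\e_N=H^\e\vv^\e_N+\e\lambda F(\vv^\e_N)+\e^{N+1}r^\e_N,
\]
with $r_N^\e$ bounded in $L^\infty_{\rm loc}([0,\tau[;X^m_\e)$ for all $m$.
The amplitude $a_0$ solves
\begin{multline*}
\partial_ta_0+\nabla E_n(\nabla\phi)\cdot\nabla a_0
+\tfrac12\diverg\big(\nabla E_n(\nabla\phi)\big)a_0\\
=\langle\chi_n,\nabla_k\chi_n\rangle_\T\cdot\nabla U\,a_0
-i\lambda\langle\chi_n,F(\chi_n)\rangle_\T F(a_0),\qquad a_0|_{t=0}=a_I.
\end{multline*}
The profiles are determined by $a_I$ and by the values
$\langle\chi_n,u_j(0)\rangle_\T$, $j\ge1$, which may be prescribed freely.
\end{proposition}

These values are taken to be zero unless we say otherwise. The right-hand side
of the transport equation changes only the argument of $a_0$, so $|a_0|$ does
not depend on $\lambda$. The construction inverts $H(k)-E_n(k)$ on
$\chi_n^\perp$ at $k=\nabla\phi(t,x)$, and integrates differential equations
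along rays. It is therefore local, it transports supports along the rays, and
it applies to locally isolated bands (cf.\ \cite[Remark~2.4]{CMS}).

\medskip
\noindent\textbf{Notation.} We usually omit the superscript $\e$. The spaces
$H^m_\e$ and $W^{m,\infty}_\e$ are defined with the derivatives $\e\partial$.
A remainder with no norm specified is estimated in every $X^m_\e$, uniformly
in time. A family \emph{has a two-scale expansion} with phase $\phi$ if, for
all $M$, it equals $e^{i\phi/\e}\sum_{j\le M}\e^jp_j(x,x/\e)+\Or(\e^{M+1})$,
with $p_j\in C_c^\infty(\R^d\times\T^d)$.

\section{Nonlinear stability of the approximate solution}\label{sec:stab}

From now on $m\ge2d$ is an even integer. We use the inequalities
\begin{gather}
\|f\|_{L^\infty}\lesssim\e^{-d/2}\|f\|_{L^2}^{1-d/(2m)}\|f\|_{H^m_\e}^{d/(2m)},
\label{GN}\\
\|F(v+w)-F(v)\|_{X^m_\e}\lesssim
\big(\|v\|_{W^{m,\infty}_\e}+\|w\|_{L^\infty}\big)^{2\sigma}\|w\|_{X^m_\e}.
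\label{tame}
\end{gather}
The second one also holds with $H^m_\e$ in place of $X^m_\e$. Both follow from
the usual Gagliardo--Nirenberg and Moser inequalities in the variable
$y=x/\e$. For \eqref{tame}, note that each monomial contains a factor $w$ or
$\bar w$, and that
$\|f\|_{X^m_\e}\simeq\|f\|_{H^m_\e}+\||x|^mf\|_{L^2}$.

\subsection{Propagation of regularity}
Let $\mathcal U(t)=e^{-itH^\e/\e}$ and $C_0=1+\|V\|_{L^\infty}$.

\begin{lemma}\label{lem:reg}
We have $\|\mathcal U(t)f\|_{X^m_\e}\le Ce^{C|t|}\|f\|_{X^m_\e}$, with $C$
independent of $\e\in\,]0,1]$.
\end{lemma}

\begin{proof}
Say that an operator has order $j$ if it maps $X^{l+j}_\e$ to $X^l_\e$ for
every $l\ge0$, uniformly in $\e$. Set
\[
A=-\frac{\e^2}2\Delta+|x|^2+V\Big(\frac x\e\Big)+C_0\ge1.
\]
For $V=0$, the equivalence $\|A^jf\|_{L^2}\simeq\|f\|_{X^{2j}_\e}$ is a
standard property of the harmonic oscillator. Multiplication by $V(x/\e)$ has
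order $0$, so it changes $A^j$ by an operator of order $2j-2$. Since $A\ge1$,
the equivalence extends to every $V$ by induction on $j$.

The function $\tilde U=H^\e-A=U-|x|^2-C_0$ is sub-quadratic, and
\[
[H^\e,A]=\e\Big(\nabla\tilde U\cdot\e\nabla+\frac\e2\Delta\tilde U\Big).
\]
Hence $\e^{-1}[H^\e,A^j]$ has order $2j$. For $f\in\mathcal S$ this gives
$|\frac d{dt}\|A^j\mathcal U(t)f\|_{L^2}|\lesssim\|A^j\mathcal U(t)f\|_{L^2}$.
We conclude by Gronwall's lemma and density.
\end{proof}

By Lemma~\ref{lem:reg} and \eqref{tame}, problem \eqref{nls} has a unique
maximal solution, continuous with values in $X^m_\e$. It can be continued as
long as $\int\|\psi\|_{L^\infty}^{2\sigma}dt$ is finite. Blow-up means that
its lifespan is finite.

\subsection{A dispersive gain}
Let $\mathcal H=-\frac12\Delta_y+V(y)$ on $L^2(\R^d)$. We need two classical
facts, surveyed in \cite{Ku}. First, outside a closed null set, each $E_j$ has
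locally constant multiplicity and is analytic, together with its spectral
projector \cite{Wi}. Second, $\mathcal H$ has no eigenvalue \cite{Th},
\cite[Theorem~XIII.100]{RS}.

\begin{lemma}\label{lem:decay}
The function $\varpi(s)=\|e^{-is\mathcal H}(\mathcal H+C_0)^{-m}\|_{L^1\to L^\infty}$
is bounded and tends to $0$ as $|s|\to\infty$.
\end{lemma}

\begin{proof}
We first show that no $E_j$ is affine on a ball. Suppose that
$E_j(k)=c+\xi\cdot k$ there. The analytic Fredholm theorem, applied along
lines to $H(k)-c-\xi\cdot k$, shows that $c+\xi\cdot k$ is an eigenvalue of
$H(k)$ for all $k\in\R^d$. Since $H(k)\ge\min V$, we have $\xi=0$. Then $c$
is an eigenvalue of $\mathcal H$, which is impossible. So, outside a closed
null set, $E_j$ is analytic and $\nabla^2E_j\ne0$.

The kernel of our operator is
\[
(2\pi)^{-d}\sum_j\int_{\R^d/\Gamma^*}e^{i(k\cdot(y-y')-sE_j(k))}
\frac{\pi_j(y,y',k)}{(E_j(k)+C_0)^m}\,dk.
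\]
Here $\Gamma^*$ is the dual lattice, and $\pi_j$ is the kernel of the spectral
projector of $E_j(k)$ divided by its rank. Sobolev's inequality gives
$|\pi_j|\lesssim(E_j+C_0)^d$, and $E_j+C_0\simeq j^{2/d}$. The series
therefore converges uniformly, and it suffices to treat one term.

Up to an arbitrarily small error, we may insert a finite sum of smooth
cut-offs. We choose them so that, on the support of each one, $E_j$ and
$\pi_j$ are smooth and some second directional derivative of $E_j$ does not
vanish. By van der Corput's lemma each piece is $\Or(|s|^{-1/2})$. This is
uniform in $y,y'$, because they enter only through the linear part of the phase
and through the periodic amplitude.
\end{proof}

\begin{lemma}\label{lem:gain}
For $T>0$ and $1\le p<\infty$, as $\e\to0$,
\[
\sup_{\|f\|_{X^m_\e}\le1}\|\mathcal U(t)f\|_{L^p(0,T;L^\infty)}=o(\e^{-d/2}).
\]
\end{lemma}

\begin{proof}
For $p=\infty$ the bound $\Or(\e^{-d/2})$ follows from Lemma~\ref{lem:reg} and
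\eqref{GN}. So it suffices to take $p=2$. The $TT^*$ argument, applied to
$e^{-is\mathcal H}(\mathcal H+C_0)^{-m/2}$, gives
\begin{equation}\label{TT}
\frac1S\int_0^S\|e^{-is\mathcal H}h\|_{L^\infty}^2ds\le\eta(S)\|h\|_{H^m}^2,
\qquad\eta(S)=\frac CS\int_{-S}^S\varpi.
\end{equation}
By Lemma~\ref{lem:decay}, $\eta(S)\to0$ as $S\to\infty$.

Fix $S$ and $t_0\in[0,T]$. For $0\le s\le S$, put $f_0=\mathcal U(t_0)f$ and
$h(s)=e^{-is(H^\e-U)}f_0$. By Lemma~\ref{lem:reg}, $f_0$ and $h$ are bounded
in $X^m_\e$. Since $|\nabla U|\lesssim\langle x\rangle$,
\[
(i\partial_s-H^\e)(e^{-isU}h)=\Big[e^{-isU},-\frac{\e^2}2\Delta\Big]h=\Or_S(\e)
\quad\text{in }L^2.
\]
Hence $\mathcal U(t_0+\e s)f-e^{-isU}h(s)$ is $\Or_S(\e)$ in $L^2$. It is also
$\Or_S(1)$ in $H^m_\e$, so by \eqref{GN} it is $o(\e^{-d/2})$ in $L^\infty$,
uniformly in $t_0$ and $f$.

Now $|e^{-isU}h|=|h|$, and $\e^{d/2}h(s,\e y)$ is a solution of
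$i\partial_s=\mathcal H$ with data bounded in $H^m$. By \eqref{TT}, the mean
of $\e^d\|\mathcal U(t)f\|^2_{L^\infty}$ over $[t_0,t_0+\e S]$ is at most
$C\eta(S)+o(1)$, with $C$ independent of $S$. Cover $[0,T]$ by consecutive
intervals of this kind, then let $\e\to0$ and $S\to\infty$.
\end{proof}

\subsection{Accuracy of the approximation}

\begin{proposition}\label{prop:stab}
Let $\gamma\ge d/2$. Let $v\in C([0,T];X^m_\e)$ be bounded in
$L^\infty(0,T;W^{m,\infty}_\e)$, and suppose that
\[
i\e\partial_tv=H^\e v+\e\lambda F(v)+\e r,\qquad
\|\psi_I-v(0)\|_{X^m_\e}+\|r\|_{L^1(0,T;X^m_\e)}=\Or(\e^\gamma).
\]
For small $\e$, the solution $\psi$ exists on $[0,T]$, and for $p<\infty$,
\[
\|\psi-v\|_{L^\infty(0,T;X^m_\e)}=\Or(\e^\gamma),\qquad
\|\psi-v\|_{L^p(0,T;L^\infty)}=o(\e^{\gamma-d/2}).
\]
\end{proposition}

\begin{proof}
The error $w=\psi-v$ satisfies
\[
w(t)=\mathcal U(t)w(0)-i\int_0^t\mathcal U(t-t')f(t')\,dt',\qquad
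f=\lambda\big(F(v+w)-F(v)\big)-r.
\]
Let $t_1\le T$ be such that $\int_0^{t_1}\|w\|_{L^\infty}^{2\sigma}dt\le1$.
Lemma~\ref{lem:reg}, \eqref{tame} and Gronwall's lemma give
\[
\|w\|_{L^\infty(0,t_1;X^m_\e)}+\|f\|_{L^1(0,t_1;X^m_\e)}\le C\e^\gamma,
\]
with $C$ independent of $t_1$. By Lemma~\ref{lem:gain} and Minkowski's
inequality, $\|w\|_{L^p(0,t_1;L^\infty)}=o(\e^{\gamma-d/2})$, uniformly in
$t_1$. For $p=2\sigma$ and small $\e$, this improves the assumed bound from
$1$ to $1/2$. By continuity we may take $t_1=T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:suff}]
Apply Proposition~\ref{prop:stab} with $v=\vv_{K+1}$ and $\gamma=K+1$. Its
hypotheses hold by Proposition~\ref{prop:wkb} and \eqref{prep}. In both
$X^m_\e$ and $L^\infty$ we have $\vv_{K+1}-\vv_K=\Or(\e^{K+1})$ and
$\vv_{K+1}-\vv_0=\Or(\e)$. Together with \eqref{GN}, this proves all the
claims.
\end{proof}

\section{Unprepared data: emergence of a hidden focus}\label{sec:focus}

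Write $x=(x_1,x')$ and $\be=(1,0,\dots,0)$. A set or a function is called
\emph{symmetric} if it is invariant under the orthogonal transformations
of~$x'$.

\subsection{The lattice}
We take $\Gamma=2\pi\Z^d$ and, for small $\kappa>0$,
\[
V(y)=2\kappa\cos y_1+2\kappa'\sum_{j\ge2}\cos y_j,\qquad
\kappa'=\kappa\ \text{(Case I)},\quad\kappa'=0\ \text{(Case II)}.
\]
All our momenta lie in the ball $|k-\be/4|\le1/10$. On this ball and for
$\kappa=0$, the two lowest eigenvalues of $H(k)$ are $|k|^2/2$ and
$|k-\be|^2/2$, and they are simple. We label their continuations by $\ell=0$
and $\ell=-1$. Analytic perturbation theory \cite{Ka} gives, with all
derivatives,
\begin{equation}\label{bands}
E_\ell(k)=\tfrac12|k+\ell\be|^2+\Or(\kappa),\qquad
\chi_\ell(y,k)=e^{i\ell y_1}+\Or(\kappa).
\end{equation}
The main wave will be in the lowest band $E_0$. In Case~I this band is
isolated, because the variables separate and the first gap of the Mathieu
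operator is open. In Case~II it is locally isolated.

In Case~II all profiles depend on $y$ through $y_1$ only. For complex $k_1$
with $|k_1-1/4|\le1/8$, the numbers $(k_1+\ell)^2/2$, $\ell\in\Z$, are at
mutual distance at least $1/8$. Therefore $E_\ell$ and $\chi_\ell$ are defined
for all $\ell\in\Z$, and the $\chi_\ell$ form an orthonormal basis of the
periodic functions of $y_1$. By Cauchy's estimates, the first formula in
\eqref{bands} is uniform in $\ell$, and the derivatives of $\chi_\ell$ grow at
most polynomially in $\ell$.

\subsection{The external potential and the phase}
We place a weak lens on the rays of the band $E_{-1}$. Fix a nonzero function
$\rho\ge0$ in $C_c^\infty(]0.365,0.385[)$. Near $x_c=\frac34\be$, set
\[
\Phi(x)=\int_0^1\rho(ux_1)(1+u^2|x'|^2)\,du
=\frac{c_1}{x_1}+\frac{c_2|x'|^2}{x_1^3},\qquad c_1,c_2>0.
\]
Choose $r_0\le1/100$ such that $\nabla^2\Phi$ is positive definite on
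$\overline{B(x_c,4r_0)}$. For small $\delta>0$, define
\[
\mathcal C=\{x_1=3/4,\ |x'|=r_0/2\},\qquad
U(x)=\delta\rho(x_1)(1+|x'|^2)\,\vartheta(2|x'|/r_0),
\]
where $\vartheta\in C_c^\infty(]0.4,0.6[)$ equals $1$ on $[0.45,0.55]$. If
$d=1$, take $\mathcal C=\{x_c\}$ and omit $\vartheta$.

Consider the rays of $E_{-1}(k)+U(x)$ that reach $x=0$ at time $1$ with
momentum close to $\be-\mathcal C$. Let $\phi_*(t,x)$ be the action along
these rays, normalized to vanish at $t=1$. When $\delta=\kappa=0$, the rays are
$t\mapsto(1-t)x$ and $\phi_*=x_1-|x|^2/(2-2t)$. For small $\delta$ and
$\kappa$, $\phi_*$ is thus a smooth solution of
$\partial_t\phi_*+E_{-1}(\nabla\phi_*)+U=0$ on this family of rays, for
$0\le t\le7/8$. Its first variation at $t=0$ is the integral of $U$ along the
unperturbed ray. Hence, on a fixed symmetric neighborhood
$\Omega\subset B(x_c,r_0)$ of $\mathcal C$,
\[
\phi_*(0,x)=x_1-\tfrac12|x|^2+\delta\Phi(x)+R(x),\qquad
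R=\Or(\delta^2+\kappa)\ \text{ in }C^\infty(\Omega).
\]

\begin{lemma}\label{lem:phase}
For small $\delta$ and $0\le\kappa\le\kappa_0(\delta)$, there is
$\phi_I\in C^\infty(\R^d)$, smooth in $\kappa$, which equals $\phi_*(0,\cdot)$
on a fixed neighborhood of $\mathcal C$ and has the following properties.
We have $\nabla^2\phi_I\ge-(1-c\delta)$. The flow $X_t$ of $E_0+U$ issued from
$\phi_I$ consists of diffeomorphisms for $0\le t<\tau$, with $\tau>1$. In
Case~II, $\phi_I$ is symmetric.
\end{lemma}

\begin{proof}
Choose a smooth $f$ with $f(r)=-r^2/2$ for $r\le r_0$, $f''>-1$ for $r>r_0$,
$|f'|\le2r_0$, and $f'=0$ for $r\ge3r_0$. Take symmetric cut-offs
$\vartheta_1\in C_c^\infty(B(x_c,4r_0))$, equal to $1$ on $B(x_c,2r_0)$, and
$\vartheta_2\in C_c^\infty(\Omega)$, equal to $1$ near $\mathcal C$. Set
\[
\phi_I=\tfrac14x_1+\tfrac9{32}+f(|x-x_c|)+\delta\vartheta_1\Phi+\vartheta_2R.
\]
This equals $\phi_*(0,\cdot)$ where $\vartheta_2=1$. The Hessian of the term in
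$f$ is at least $-1$ everywhere, and at least $-1+c$ outside $B(x_c,2r_0)$.
Inside this ball we gain $\delta\nabla^2\Phi$. This proves the Hessian bound.

Along all rays, $|k-\be/4|\le2r_0+\Or(\delta)$ for $t\le2$. Suppose first that
$\kappa=0$. The rays starting in $B(x_c,4r_0)$ move towards increasing $x_1$
and never meet $\supp U$. For them $\nabla X_t=I+t\nabla^2\phi_I\ge c\delta$
on $[0,1]$. The other rays start where $\phi_I$ is affine, so
$\nabla X_t=I+\Or(\delta)$. Thus the symmetric part of $\nabla X_t$ is
uniformly positive on $[0,1]\times\R^d$. By \eqref{bands}, this persists for
small $\kappa$ and slightly beyond $t=1$. It implies that $X_t$ is a
diffeomorphism.
\end{proof}

We take $a_I=a/\kappa$, where $a\in C_c^\infty$ is symmetric, nonzero, and
supported in a thin neighborhood of $\mathcal C$. For $x\in\supp a$, the
straight rays of the band $\ell$ are
\begin{equation}\label{rays}
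x+t\nabla E_\ell(\nabla\phi_I(x))=(1-t)x+t(\ell+1)\be+\Or(\delta+\kappa).
\end{equation}
If $d\ge2$ and $\ell\ne-1$, they stay away from $\supp U$ for $0\le t\le1$.
Indeed, for $x\in\mathcal C$ the cut-off $\vartheta$ forces $0.4\le t\le0.6$.
The first coordinate of $(1-t)x+t(\ell+1)\be$ is then at least $3/4$ if
$\ell\ge0$, and at most $0.05$ if $\ell\le-2$. We now fix $a$, and then
$\delta$.

In all our examples $\lambda$ vanishes for $t\le3/4$, so the values $u_j(0)$
do not depend on $\lambda$. The next lemma, proved in Appendix~\ref{app},
shows that every corrector excites the band $E_{-1}$.

\begin{lemma}\label{lem:excite}
Let $K\ge0$ and
$a_*(x)=-\langle\chi_{-1}(\cdot,\nabla\phi_I(x)),u_{K+1}(0,x,\cdot)\rangle_\T$.
As $\kappa\to0$, $a_*$ converges in $C_c^\infty$ to a nonzero function.
\end{lemma}

\subsection{The focusing wave}
For $\beta\in C_c^\infty$ and a smooth real function $\Theta$, put
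\[
\pp_\ell[\beta,\Theta](t,x)=(2\pi\e)^{-d/2}\int\beta(k)\chi_\ell\Big(\frac x\e,k\Big)
e^{i(k\cdot x-\Theta(k)-tE_\ell(k))/\e}dk.
\]
This is an exact solution of the linear equation with $U=0$. We apply the
method of stationary phase, treating $y=x/\e$ as a parameter. The packet is
$\Or(\e^\infty)$ away from the rays $x=\nabla\Theta(k)+t\nabla E_\ell(k)$,
$k\in\supp\beta$. It is bounded in $W^{m,\infty}_\e$ when
$\nabla^2\Theta+t\nabla^2E_\ell$ is invertible. If the map $k\mapsto x$ is
also injective, the packet has a two-scale expansion, whose leading profile is
$\beta(k)\chi_\ell(y,k)$ times a smooth nonvanishing factor.

Let $k^*(x)$ be the momentum at time $1$ on the ray of $\phi_*$ starting from
$x$. For $\beta$ supported in $k^*(\supp a)$, let $g=g[\beta]$ solve
$i\e\partial_tg=H^\e g$ with
\begin{equation}\label{g1}
g(1,x)=\e^{-d/2}W\Big(\frac x\e\Big),\qquad
W(y)=(2\pi)^{-d/2}\int\beta(k)\chi_{-1}(y,k)e^{ik\cdot y}dk.
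\end{equation}
Integration by parts shows that $W\in\mathcal S(\R^d)$.

\begin{lemma}\label{lem:g}
For $3/4\le t\le1$ we have $g=\pp_{-1}[\beta,-E_{-1}]+\Or(\e^\infty)$, and
$g=\Or(\e^\infty)$ in $\{|x|\ge1/4\}$. Moreover, $g(0)$ has a two-scale
expansion with phase $\phi_I$, supported in $\supp a$. Its leading profile is
\[
j(x)\,\beta(k^*(x))\,\chi_{-1}(y,\nabla\phi_I(x)),
\]
where $j$ does not vanish and is smooth in $(x,\kappa)$, up to $\kappa=0$.
\end{lemma}

\begin{proof}
For $3/4\le t\le1$, the rays $x=(t-1)\nabla E_{-1}(k)$ lie in $\{|x|<1/4\}$,
away from $\supp U$. Lemma~\ref{lem:reg} then gives the first assertion.

On $[3/4,7/8]$ the packet has a two-scale expansion with phase $\phi_*$. Since
it solves the equation up to $\Or(\e^\infty)$, its profiles satisfy the linear
WKB hierarchy of the band $E_{-1}$. Continue them backwards to $t=0$, as in
Proposition~\ref{prop:wkb}. By Lemma~\ref{lem:reg}, the resulting series is an
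expansion of $g$. Its leading amplitude solves a homogeneous linear
differential equation along each ray, which gives the factor $j$.
\end{proof}

From now on we choose $\beta$ so that $j\,(\beta\circ k^*)=a_*$. By
Lemma~\ref{lem:excite},
\begin{equation}\label{beta0}
\beta\to\beta^0\ne0\quad\text{in }C_c^\infty\text{ as }\kappa\to0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:inf}]
Take Case~I, with $\kappa$ so small that $a_*\ne0$. Let $w=\psi-\vv_{K+2}$.
Unitarity of $\mathcal U$, Proposition~\ref{prop:wkb}, and averaging in the
fast variable give
\[
\langle g(1),w(1)\rangle_{L^2}=\langle g(0),w(0)\rangle_{L^2}+\Or(\e^{K+2})
=\e^{K+1}\|a_*\|_{L^2}^2+\Or(\e^{K+2}).
\]
By \eqref{g1}, $\|g(1)\|_{L^1}=C\e^{d/2}$. Hence
$\|w(1)\|_{L^\infty}\ge c\e^{K+1-d/2}$. This proves the theorem, because
$\|\vv_{K+2}-\vv_0\|_{L^\infty}=\Or(\e)$ and $K+1-d/2<1$.
\end{proof}

\section{Nonlinear instability before the caustic}\label{sec:instab}

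Let $d$, $\sigma$ and $K$ be as in Theorem~\ref{th:blow}. Put
\[
\nu=\frac d2-K-1\in\Big\{\frac12,1\Big\},\qquad q=2\sigma\nu-1,\qquad
p=\sigma d-q-1=2\sigma(K+1)\ge2.
\]
Note that $q$ is a nonnegative integer. We take
\[
\lambda(t)=-\Lambda(1-t)^q\,\vartheta_3\Big(\frac{1-t}{T_0}\Big),
\]
where $0<T_0\le1/4$, and $\vartheta_3$ is smooth, has values in $[0,1]$, equals
$1$ on $]-\infty,1/2]$ and vanishes on $[1,\infty[$. The parameters are chosen
in this order: $\Lambda$ large, an auxiliary number $S$ large, $\kappa$ small,
$T_0$ small, and finally $\e$ small.

\subsection{The background solution}
We first remove the focusing wave from the datum.

\begin{lemma}\label{lem:back}
There are $\beta^\e=\beta+\Or(\e)$ in $C_c^\infty$, and a datum $\psi_I$ of the
form stated in Theorem~\ref{th:blow}(i) in Case~I and (ii) in Case~II, with the
following property. Let $g=g[\beta^\e]$. The solution $b$ of \eqref{nls} with
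datum $\psi_I-\e^{K+1}g(0)$ exists on $[0,1]$, and for every $m$,
\begin{equation}\label{back}
\sup_{0\le t\le1}\|\langle x\rangle^2(b-\vv_0)\|_{W^{m,\infty}_\e}=\Or(\e).
\end{equation}
In Case~II, $\psi_I$, $g$ and $b$ are symmetric.
\end{lemma}

\begin{proof}
Let $M=d+1$. In Case~I, take $\beta^\e=\beta$. Let $\psi_I$ be the two-scale
expansion of $\vv_M(0)+\e^{K+1}g(0)$, truncated at order $M$. Then $\psi_I$ is
$K$-prepared and $b(0)$ is $M$-prepared. So \eqref{back} follows from
\eqref{estX} and \eqref{GN}.

In Case~II, let $\psi_I=\vv_K(0)$. Let $\Theta$ be the Legendre transform of
$\phi_I$ near $\supp a$, so that $\pp_\ell[\,\cdot\,,\Theta](0)$ has phase
$\phi_I$. We claim that
\begin{equation}\label{match}
\vv_K(0)=\tilde\vv_M(0)+\e^{K+1}\big(g[\beta^\e](0)+h(0)\big)+\Or(\e^{M+1}),
\qquad h=\sum_{\ell\ne0,-1}\pp_\ell[\beta_\ell^\e,\Theta].
\end{equation}
Here $\tilde\vv_M$ is given by Proposition~\ref{prop:wkb}, with suitable values
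of $\langle\chi_0,u_j(0)\rangle_\T$ for $j\ge K+2$. The amplitudes $\beta^\e$
and $\beta^\e_\ell$ are polynomials in $\e$, and the $\beta_\ell^\e$ decrease
rapidly in $\ell$.

To prove the claim, we cancel the discrepancy order by order, starting from
$-\e^{K+1}u_{K+1}(0)$. At each order its profile is smooth and supported in
$\supp a$. Its coefficients in the basis $\chi_\ell(\cdot,\nabla\phi_I)$
therefore decrease rapidly, with all their derivatives. We absorb the
coefficient of $\chi_0$ in the free data of $\tilde\vv_M$. We absorb that of
$\chi_{-1}$ in $\beta^\e$, using Lemma~\ref{lem:g}, and the others in
$\beta_\ell^\e$. The new discrepancy has a two-scale expansion of higher order.
The first step produces $\beta$, and every step preserves symmetry. This proves
\eqref{match}.

Near $\supp a$ we have $-(1-c\delta)\le\nabla^2\phi_I\le-1/2$, so
$\nabla^2\Theta\le-(1+c\delta)$. By \eqref{bands},
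$\nabla^2\Theta+t\nabla^2E_\ell\le-c\delta/2$ for all $\ell$ and
$0\le t\le1$. The constants in the stationary phase estimates grow at most
polynomially in $\ell$. Hence $h$ is bounded in $X^m_\e$, and
$\langle x\rangle^2h$ is bounded in $W^{m,\infty}_\e$. By \eqref{rays},
$h=\Or(\e^\infty)$ on $\supp U$ for $0\le t\le1$, and on
$\supp\tilde\vv_M(t)$ for $3/4\le t\le1$.

It follows that $v=\tilde\vv_M+\e^{K+1}h$ solves \eqref{nls} up to a remainder
$\e r$, with
\[
r=-\lambda\e^{(2\sigma+1)(K+1)}F(h)+\Or(\e^M).
\]
Since $3(K+1)-d/2=2(K+1)-\nu\ge1$, Proposition~\ref{prop:stab} applies with
$\gamma=d/2+1$. Together with \eqref{GN}, it gives \eqref{back}.
\end{proof}

\subsection{Approaching the focus}
We use the variables $t=1+\e s$ and $x=\e y$, and write
\[
\big(\psi,\,b,\,\e^{K+1}g\big)(t,x)=\e^{-\nu}(\Psi,B,G)(s,y),\qquad\zeta=\Psi-B.
\]
By the choice of $q$,
\begin{equation}\label{zeta}
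i\partial_s\zeta=\big(-\tfrac12\Delta+\mathcal V\big)\zeta-\mu(s)\mathcal N,\qquad
\mathcal N=F(B+\zeta)-F(B),
\end{equation}
where $\mathcal V(y)=V(y)+U(\e y)$ and
$\mu(s)=\Lambda|s|^q\vartheta_3(\e|s|/T_0)$ for $s\le0$. The equation is linear
until $s_0=-1/(4\e)$, so $\zeta(s_0)=G(s_0)$.

Let $W^0\ne0$ be the function $W$ of \eqref{g1} for $\kappa=0$ and
$\beta=\beta^0$. Set
\[
N_0=\|W^0\|_{L^2},\qquad N_1=1+\max_{-3\le s_1\le0}\|(y-is_1\nabla)W^0\|_{L^2}.
\]
These two numbers do not depend on $\Lambda$, $S$, $\kappa$ or $T_0$.

\begin{lemma}\label{lem:in}
Given $\Lambda$, let $S$, $\kappa$, $T_0$ and $\e$ be chosen in the order above.
Then $\Psi$ exists up to $s=-S$, and
\begin{gather*}
\|\zeta(-S)\|_{L^2}\ge N_0/2,\qquad
\|\zeta(-S)\|_{H^m}+\|y\zeta(-S)\|_{L^2}\le CS,\\
\|(y-i(S+s_1)\nabla)\zeta(-S)\|_{L^2}\le N_1\qquad(-3\le s_1\le0).
\end{gather*}
\end{lemma}

\begin{proof}
Here $m$ is fixed and $C$ is independent of all five parameters. The constants
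in terms written $\Or(\e^j)$ may depend on all of them except $\e$. By
Lemma~\ref{lem:g},
\begin{equation}\label{G}
G(s,y)=(2\pi)^{-d/2}\int\beta^\e(k)\chi_{-1}(y,k)e^{i(k\cdot y-sE_{-1}(k))}dk
+\Or(\e^\infty)
\end{equation}
for $s_0\le s\le0$. From \eqref{bands}, \eqref{beta0} and stationary phase we
obtain
\[
\|G\|_{H^m}\le C,\qquad\|yG\|_{L^2}\le C\langle s\rangle,\qquad
\|G\|_{W^{m,\infty}}\le C\langle s\rangle^{-d/2}.
\]
The function $G$ is negligible outside $\{|x|\le1/4\}$. On this ball $\vv_0=0$,
so $B=\Or(\e^{\nu+1})$ there, with its derivatives, by \eqref{back}. Hence
\[
\|F(B+G)-F(B)\|_{H^m}+\langle s\rangle^{-1}\|y(F(B+G)-F(B))\|_{L^2}
\le C\langle s\rangle^{-\sigma d}+\Or(\e^{2\sigma(\nu+1)}).
\]
We also have $\int\mu\,ds=\Or(\e^{-2\sigma\nu})$.

Since $|a_0|$ does not depend on $\lambda$, we have
$\|b\|_{W^{m,\infty}_\e}\le C/\kappa+\Or(\e)$. For $T_0$ small and $S$ large,
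we thus get
\[
\int_{s_0}^{-S}\mu\big(\|B\|_{W^{m,\infty}}^{2\sigma}+\|G\|_{W^{m,\infty}}^{2\sigma}\big)ds
\le\int_0^1|\lambda|\,\|b\|_{W^{m,\infty}_\e}^{2\sigma}dt+C\Lambda S^{-p}\le1.
\]

Let $z=\zeta-G$, which vanishes at $s_0$. The group generated by
$-\frac12\Delta+\mathcal V$ is bounded on $H^m$, uniformly in $s$, because
$\mathcal V$ is bounded with all its derivatives. As long as $s\le-S$ and
$\int_{s_0}^s\mu\|z\|_{H^m}^{2\sigma}\le1$, Duhamel's formula, \eqref{tame} and
Gronwall's lemma give
\[
\|z(s)\|_{H^m}\le C\Lambda|s|^{-p}+\Or(\e^2).
\]
This bound implies
\[
\int_{s_0}^s\mu\|z\|_{H^m}^{2\sigma}
\le C\Lambda^{2\sigma+1}S^{2\sigma(\nu-p)}+\Or(\e^{2\sigma(2-\nu)})\le\frac12.
\]
So the bound on $z$ holds up to $s=-S$.

The equation for $yz$ has the additional source term $\nabla z$. The $L^2$
estimate, with the same Gronwall factor, gives
$\|yz(-S)\|_{L^2}\le C\Lambda S^{1-p}+\Or(\e)$. As $p\ge2$, we have proved that
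\[
S\|z(-S)\|_{H^m}+\|yz(-S)\|_{L^2}\le C\Lambda/S+\Or(\e).
\]

Finally, fix $S$. By \eqref{G}, $G(-S)$ converges in $\mathcal S$ to
$e^{-iS\Delta/2}W^0$ as $\e\to0$ and then $\kappa\to0$. The lemma follows from
the identity
$(y-i(S+s_1)\nabla)e^{-iS\Delta/2}=e^{-iS\Delta/2}(y-is_1\nabla)$.
\end{proof}

\subsection{A virial inequality relative to the background}
On $[-S,0]$ we have $\mu=\Lambda|s|^q$. Since $U(0)=0$ and $\nabla U$ is
bounded, for small $\e$ we also have
\begin{equation}\label{Vsmall}
|\mathcal V|+|y\cdot\nabla\mathcal V|\le C\kappa\langle y\rangle.
\end{equation}
Introduce the density
\[
Q=\frac{|B+\zeta|^{2\sigma+2}-|B|^{2\sigma+2}}{\sigma+1}
-2\re\big(\overline{F(B)}\zeta\big).
\]
Then $\partial_{\bar\zeta}Q=\mathcal N$, and $Q\ge c|\zeta|^{2\sigma+2}$ by
uniform convexity. With $\mathfrak b=|B|+|\nabla B|+|\partial_sB|$, set
\begin{gather*}
P=\int Q,\qquad Y=\|\langle y\rangle\zeta\|_{L^2}^2,\qquad
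\mathcal E=\tfrac12\|\nabla\zeta\|^2_{L^2}+\int\mathcal V|\zeta|^2-\mu P,\\
\mathcal R=\int\langle y\rangle^2\,\mathfrak b\,(\mathfrak b+|\zeta|)^{2\sigma-1}|\zeta|^2dy.
\end{gather*}

\begin{lemma}\label{lem:vir}
There is $C_1=C_1(\Lambda,S)$ such that, if $\Psi$ exists on $[-S,s_1]$ with
$s_1\le0$, then
\begin{gather}
\big|\|\zeta(s_1)\|^2_{L^2}-\|\zeta(-S)\|^2_{L^2}\big|\le C_1\int_{-S}^{s_1}\mathcal R,
\label{mass}\\
\begin{split}
\|y\zeta(s_1)\|_{L^2}^2+2\int_{-S}^{s_1}(s_1-s)\mu P\,ds
&\le\|(y-i(S+s_1)\nabla)\zeta(-S)\|^2_{L^2}\\
&\quad+C_1\kappa\sup_{[-S,s_1]}Y+C_1\int_{-S}^{s_1}\mathcal R.
\end{split}\label{vir}
\end{gather}
If $s_1\le-1$, then in addition
\begin{equation}\label{ener}
\|\nabla\zeta(s_1)\|_{L^2}^2\le
C_1\Big(|\mathcal E(-S)|+Y(s_1)+P(s_1)+\int_{-S}^{s_1}(P+\mathcal R)\Big).
\end{equation}
The same inequalities hold with $(B,\zeta)$ replaced by $(0,\Psi)$, in which
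case $\mathcal R=0$.
\end{lemma}

\begin{proof}
The polynomial $Q-|\zeta|^{2\sigma+2}/(\sigma+1)$ is homogeneous of degree
$2\sigma+2$. It is at least quadratic in $\zeta$ and at least linear in $B$.
Therefore
\begin{gather*}
|\im(\bar\zeta\mathcal N)|+|\re(\bar\zeta\mathcal N)-(\sigma+1)Q|
\lesssim|B|(|B|+|\zeta|)^{2\sigma-1}|\zeta|^2,\\
|\nabla_BQ|\lesssim(|B|+|\zeta|)^{2\sigma-1}|\zeta|^2.
\end{gather*}
Let $\mathcal M=\im\int\bar\zeta\,y\cdot\nabla\zeta$. From \eqref{zeta} we
compute
\begin{align*}
(\|\zeta\|^2_{L^2})'&=\Or(\mu\mathcal R),\qquad
(\|y\zeta\|_{L^2}^2)'=2\mathcal M+\Or(\mu\mathcal R),\qquad
\mathcal E'=-\mu'P+\Or(\mu\mathcal R),\\
\mathcal M'&=\|\nabla\zeta\|^2_{L^2}-\int y\cdot\nabla\mathcal V|\zeta|^2
-\mu\re\int\overline{\mathcal N}(2y\cdot\nabla\zeta+d\zeta)\\
&=2\mathcal E-(\sigma d-2)\mu P-\int(2\mathcal V+y\cdot\nabla\mathcal V)|\zeta|^2
+\Or(\mu\mathcal R).
\end{align*}
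For the last line we wrote
$2\re(\overline{\mathcal N}\,y\cdot\nabla\zeta)=y\cdot\nabla Q-\nabla_BQ\cdot(y\cdot\nabla B)$
and integrated by parts. The first and third identities give \eqref{mass} and
\eqref{ener}.

With $\theta=s_1-s$, put
\[
\mathcal P=\|y\zeta\|^2_{L^2}+2\theta\mathcal M+2\theta^2\mathcal E
=\|(y-i\theta\nabla)\zeta\|_{L^2}^2+2\theta^2\Big(\int\mathcal V|\zeta|^2-\mu P\Big).
\]
Since $0\le\theta\le|s|$, we have $-\theta\mu'\le q\mu$. Using \eqref{Vsmall},
we find
\[
\mathcal P'\le-2(\sigma d-2-q)\,\theta\mu P+C(\Lambda,S)(\kappa Y+\mathcal R).
\]
Now $\sigma d-2-q=p-1\ge1$ and $P\ge0$. Integrating from $-S$ to $s_1$ gives
\eqref{vir}.
\end{proof}

We can now fix $\Lambda$. By H\"older's inequality on a large ball, there is
$c_0=c_0(N_0,N_1)>0$ such that
\[
\|\zeta\|^2_{L^2}\ge N_0^2/8,\quad\|y\zeta\|^2_{L^2}\le N_1^2+1
\qquad\Longrightarrow\qquad P\ge c_0.
\]
Take $\Lambda=(N_1^2+1)/c_0$, and then $S\ge3$ as in Lemma~\ref{lem:in}.

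\begin{lemma}\label{lem:alt}
For small $\kappa$ there are $\eta>0$ and $C_2$, independent of $\e$, with the
following property. If $\Psi$ exists on $[-S,s_1]$, with $s_1\le-1$ and
$\int_{-S}^{s_1}\mathcal R\le\eta$, then
\begin{equation}\label{apriori}
\sup_{[-S,s_1]}Y+\int_{-S}^{s_1}(s_1-s)\big(P+\|\nabla\zeta\|^2_{L^2}\big)ds\le C_2,
\end{equation}
and necessarily $s_1<-1$.
\end{lemma}

\begin{proof}
Suppose that $C_1\kappa\le1/2$ and $\eta\le1$. Add \eqref{mass} and
\eqref{vir}, and use Lemma~\ref{lem:in}. This bounds $\sup Y$ and
$\int(s_1-s)P$ in terms of $\Lambda$ and $S$ only. The gradient term is then
bounded by \eqref{ener}, because
$\int_{-S}^{s_1}\int_{-S}^sP=\int_{-S}^{s_1}(s_1-s)P$. This proves
\eqref{apriori}.

Decrease $\kappa$ and $\eta$ so that
$C_1(\kappa C_2+\eta)\le\min(1,N_0^2/8)$, and suppose that $s_1=-1$. Applying
\eqref{mass} and \eqref{vir} at each time in $[-3,-2]$, we get $P\ge c_0$ on
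this interval. Then \eqref{vir} at time $-1$ gives $2\Lambda c_0\le N_1^2+1$.
This contradicts the choice of $\Lambda$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:blow}}
All parameters except $\e$ are now fixed. By \eqref{back} and the equation
satisfied by $b$,
\begin{equation}\label{bb}
\mathfrak b\lesssim\e^\nu\mathbf 1_{\Sigma}+\e^{\nu+1}\langle\e y\rangle^{-2},
\qquad\Sigma=\{y:\e y\in\supp\vv_0(t)\}.
\end{equation}

\emph{Growth of the norms, in Cases I and II.} As long as
$\|\zeta\|_{L^\infty}\le\e^{-\nu/(2\sigma)}$, we have
$\mathcal R\lesssim\e^{\nu/(2\sigma)}Y$. By \eqref{apriori} and continuity,
$\int\mathcal R$ then stays below $\eta$. By Lemma~\ref{lem:alt} and the
continuation criterion, $\|\zeta\|_{L^\infty}$ must therefore reach the value
$\e^{-\nu/(2\sigma)}$ at a first time $s^\e\in[-S,-1[$. At that time
$\|\zeta\|_{L^2}\lesssim1$.

The Gagliardo--Nirenberg inequality gives
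$\|\zeta(s^\e)\|_{H^m}\gtrsim\e^{-m\nu/(\sigma d)}$ for every $m>d/2$. With
$t^\e=1+\e s^\e$, we obtain
\[
\|\psi(t^\e)\|_{H^m_\e}\ge c\,\e^{K+1-m\nu/(\sigma d)}-C.
\]
Since $\nu\ge1/2$ and $K+1<d/2$, this tends to infinity for $m\ge\sigma d^2$.

\emph{Blow-up, in Case II with $\sigma=1$.} Suppose that $\psi$ exists on
$[0,1]$. We first apply Lemma~\ref{lem:vir} to $(0,\Psi)$, whose norms at
$s=-S$ are bounded by a power of $1/\e$. Inequality \eqref{vir}, used up to
$s_1=0$, bounds $\sup\|y\Psi\|^2_{L^2}$ and $\int_{-S}^{-1}\|\Psi\|_{L^4}^4$ by
a power of $1/\e$. By \eqref{ener}, the same is true of
$\int_{-S}^{-1}\|\nabla\Psi\|_{L^2}^2$. Hence there is $L>0$ such that
\begin{equation}\label{crude}
\int_{-S}^{-1}Z\,ds\le\e^{-L},\qquad Z=1+P+\|\nabla\zeta\|_{L^2}^2.
\end{equation}

The diffeomorphism $X_t$ commutes with the orthogonal transformations of $x'$,
and $\supp a$ avoids the axis $x'=0$. So $\supp\vv_0(t)$ avoids this axis too,
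and $\Sigma\subset\{|y|\le C/\e,\ |y'|\ge c/\e\}$.

The function $\zeta$ is symmetric. Multiply it by $|y'|^{(d-2)/2}$ and by a
cut-off in $\e|y'|$ which equals $1$ on $\Sigma$ and vanishes for
$|y'|\le c/(2\e)$. Regard the result as a function $u$ of
$(y_1,|y'|)\in\R^2$. Then $\|u\|^2_{L^2(\R^2)}\lesssim\e^2Y$ and
$\|\nabla u\|_{L^2(\R^2)}\lesssim\|\zeta\|_{H^1}$. The planar inequality
$\int|u|^3\lesssim\|u\|^2_{L^2}\|\nabla u\|_{L^2}$ gives
\[
\int_\Sigma|\zeta|^3\lesssim\e^{(d-2)/2}\,\e^2\,Y\|\zeta\|_{H^1}.
\]
Together with \eqref{bb}, this yields
\[
\mathcal R\lesssim\e^{2\nu}Y+\e^\nu Y^{1/2}P^{1/2}+\e^{\nu+(d-2)/2}Y\|\zeta\|_{H^1}.
\]

Let $s_1\le-1$ be such that $\int_{-S}^{s_1}\mathcal R\le\eta$. By
\eqref{apriori}, $\mathcal R\lesssim\e^{1/2}Z^{1/2}$ on $[-S,s_1]$. Split this
interval at $s_1-s=\e^L$. We use the Cauchy--Schwarz inequality on both parts,
with \eqref{apriori} where $s_1-s\ge\e^L$ and with \eqref{crude} on the rest:
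\[
\int_{-S}^{s_1}Z^{1/2}\le
\Big(\int_{\e^L}^S\frac{d\theta}\theta\Big)^{1/2}
\Big(\int_{-S}^{s_1}(s_1-s)Z\Big)^{1/2}+1\lesssim|\log\e|^{1/2}.
\]
Thus $\int_{-S}^{s_1}\mathcal R\lesssim(\e|\log\e|)^{1/2}$, which is less than
$\eta/2$ for small $\e$. By continuity we may take $s_1=-1$, in contradiction
with Lemma~\ref{lem:alt}. So $\psi$ blows up at some time $T^\e\le1$, and
$T^\e\ge1-S\e$ by Lemma~\ref{lem:in}. \qed

\section{Consequences and open questions}\label{sec:disc}

\subsection{Rougher perturbations}
Proposition~\ref{prop:stab} uses no structure of the initial error. The $L^2$
approximation therefore holds for any datum at distance $\Or(\e^{d/2})$ from
$\vv_d(0)$ in the single space $X^{2d}_\e$, with error
$\Or(\e+\e^{d/2})$.

\subsection{Wigner measures}
The computation of the Wigner measure in \cite[Section~5.2]{CMS} uses only the
convergence of $\psi^\e-\vv_0^\e$ to zero in $L^2$. By Theorem~\ref{th:suff},
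it applies whenever $K\ge d/2-1$, and in particular to unprepared data in
dimensions one and two.

\subsection{What is not proved}
The thresholds are optimal for the class of problems considered in \cite{CMS},
where $\lambda$ is time-dependent and has either sign.
Theorem~\ref{th:blow} uses an attractive coupling that is switched on after
$t=0$. We do not know whether the $L^2$ estimate survives below the threshold
when $\lambda\ge0$. Actual blow-up is obtained only for the cubic equation with
a one-dimensional lattice. In the other cases we prove the divergence of the
$X^m_\e$ norms, which by itself does not exclude convergence in $L^2$. Finally,
our examples rely on a perfect focal point, and generic phases may need fewer
correctors.

\appendix
\section{Computation of the excited amplitude}\label{app}

We prove Lemma~\ref{lem:excite}. Near $t=0$ we have $\lambda=0$, and $U=0$ on
the support of the profiles. The hierarchy is then linear. So we may take
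$a_I=a$, and divide by $\kappa$ at the end. The formal series
$u=\sum\e^ju_j$ has coefficients that are smooth in $\kappa$, and it solves
\[
\Big(i\e\partial_t-\partial_t\phi-\tfrac12(D_y+\mathcal D)^2-V(y)\Big)u=0,
\qquad\mathcal D=\nabla\phi+\e D_x.
\]
For $\kappa=0$, $u$ is a series $A(t,x)$ independent of $y$. It satisfies
$A(0)=a$ and $\mathcal LA=0$, where
$\mathcal L=i\e\partial_t-\partial_t\phi-\frac12\mathcal D^2$.

Differentiate the equation with respect to $\kappa$ at $\kappa=0$, and let $w$
be the coefficient of $e^{-iy_1}$ in $\partial_\kappa u$. The terms containing
$\partial_\kappa\phi$ do not depend on $y$, so they do not contribute. In both
Cases I and II we find
\[
\big(\mathcal L+\mathcal D_1-\tfrac12\big)w=A.
\]
The Hamilton--Jacobi equation gives $\mathcal L=\Or(\e)$, and
$\partial_1\phi\ne1/2$. So this equation has a unique formal solution. The
operators $\mathcal L$ and $\mathcal D_1$ commute, since they are conjugated by
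$e^{i\phi/\e}$ to operators with constant coefficients. Hence
$w=(\mathcal D_1-\frac12)^{-1}A$. At $t=0$ this reads
\[
w(0)=\sum_{j\ge0}\e^j(-\omega D_{x_1})^j(\omega a),\qquad
\omega=\big(\partial_1\phi_I|_{\kappa=0}-\tfrac12\big)^{-1}.
\]
For $j\ge1$, $u_j(0)$ vanishes when $\kappa=0$. Therefore
\[
\langle\chi_{-1},u_j(0)\rangle_\T=\kappa\,(-\omega D_{x_1})^j(\omega a)+\Or(\kappa^2).
\]
For $a_I=a/\kappa$ we conclude that
$a_*\to-(-\omega D_{x_1})^{K+1}(\omega a)$. This limit is not zero, because
$\omega D_{x_1}$ is injective on compactly supported functions. \qed

\begin{thebibliography}{99}

\bibitem{BLP} A.~Bensoussan, J.-L.~Lions and G.~Papanicolaou,
\emph{Asymptotic analysis for periodic structures}, North-Holland, 1978.

\bibitem{Ca} R.~Carles, \emph{Geometric optics with caustic crossing for some
nonlinear Schr\"odinger equations}, Indiana Univ. Math. J. \textbf{49} (2000).

\bibitem{CMS} R.~Carles, P.~A.~Markowich and C.~Sparber, \emph{Semiclassical
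asymptotics for weakly nonlinear Bloch waves}, J. Stat. Phys. \textbf{117}
(2004); arXiv:math-ph/0401053.

\bibitem{CS} R.~Carles and C.~Sparber, \emph{Nonlinear dynamics of
semiclassical coherent states in periodic potentials}, J. Phys. A \textbf{45}
(2012); arXiv:1110.6633.

\bibitem{DWZ} D.~Du, Y.~Wu and K.~Zhang, \emph{On blow-up criterion for the
nonlinear Schr\"odinger equation}, Discrete Contin. Dyn. Syst. \textbf{36}
(2016).

\bibitem{GMS} J.~Giannoulis, A.~Mielke and C.~Sparber, \emph{Interaction of
modulated pulses in the nonlinear Schr\"odinger equation with periodic
potential}, J. Differential Equations \textbf{245} (2008); arXiv:0705.0131.

\bibitem{GV} J.~Ginibre and G.~Velo, \emph{On a class of nonlinear
Schr\"odinger equations. II}, J. Funct. Anal. \textbf{32} (1979).

\bibitem{Gl} R.~T.~Glassey, \emph{On the blowing up of solutions to the Cauchy
problem for nonlinear Schr\"odinger equations}, J. Math. Phys. \textbf{18}
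(1977).

\bibitem{JMR} J.-L.~Joly, G.~M\'etivier and J.~Rauch, \emph{Coherent and
focusing multidimensional nonlinear geometric optics}, Ann. Sci. \'Ecole Norm.
Sup. (4) \textbf{28} (1995), 51--113.

\bibitem{Ka} T.~Kato, \emph{Perturbation theory for linear operators},
Springer, 1966.

\bibitem{Ku} P.~Kuchment, \emph{An overview of periodic elliptic operators},
Bull. Amer. Math. Soc. \textbf{53} (2016); arXiv:1510.00971.

\bibitem{LT} Y.~Lu and B.~Texier, \emph{A stability criterion for
high-frequency oscillations}, M\'em. Soc. Math. Fr. \textbf{142} (2015);
arXiv:1307.4196.

\bibitem{Ma} Y.~Martel, \emph{Blow-up for the nonlinear Schr\"odinger equation
in nonisotropic spaces}, Nonlinear Anal. \textbf{28} (1997).

\bibitem{OT} T.~Ogawa and Y.~Tsutsumi, \emph{Blow-up of $H^1$ solution for the
nonlinear Schr\"odinger equation}, J. Differential Equations \textbf{92}
(1991).

\bibitem{PST} G.~Panati, H.~Spohn and S.~Teufel, \emph{Effective dynamics for
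Bloch electrons: Peierls substitution and beyond}, Comm. Math. Phys.
\textbf{242} (2003).

\bibitem{RS} M.~Reed and B.~Simon, \emph{Methods of modern mathematical
physics. IV}, Academic Press, 1978.

\bibitem{Th} L.~E.~Thomas, \emph{Time dependent approach to scattering from
impurities in a crystal}, Comm. Math. Phys. \textbf{33} (1973).

\bibitem{Wi} C.~H.~Wilcox, \emph{Theory of Bloch waves}, J. Analyse Math.
\textbf{33} (1978).

\end{thebibliography}

\end{document}
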